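\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title{Classical-Quantum Channels with an Informed Jammer:\\ A Short Proof of the Coding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Boche, Cai and Cai on arbitrarily varying classical-quantum channels whose jammer sees the codeword, and possibly also the message. The proof covers both scenarios, both error criteria and the strong converse. The decoder is a telescoping sum of operators, and its analysis rests on the monotonicity and convexity of $A\mapsto A^{-\theta}$. The secret key is shortened by a classical argument that works for any decoder. At block length $n$ and error probability $\lambda$ our codes use at most $n^2/\lambda^2$ keys, where the original bound is of order $n^2/\lambda^3$.
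\end{abstract}

\section{Introduction}

An arbitrarily varying channel has a state that a jammer may change at every channel use. The model goes back to Blackwell, Breiman and Thomasian \cite{BBT}, who found its capacity when sender and receiver share a secret random key. Ahlswede \cite{Ahl} showed that polynomially many key values suffice: one samples a few deterministic codes from the random code.

For channels with classical input and quantum output, the capacity without a jammer was found in \cite{Hol,SW} and the strong converse in \cite{Win,ON}. Jammers were added in \cite{AB,BBJN}, and a recent treatment by minimax is given in \cite{CYB}. In these works the jammer does not see the codeword.

If the jammer does see it, Ahlswede's sampling fails. A few independently sampled code books are typically disjoint, so the codeword betrays the key. For classical channels Langberg \cite{Lan} and Sarwate and Gastpar \cite{SG} overcame this by list decoding, followed by an authentication check that picks the message from the list. The classical-quantum case was settled by Boche, Cai and Cai \cite{BCC}, whose proof is the only one we know. Its direct part imports the universal projections of \cite{BB,Hay} and adapts them to varying states by permutation symmetry. It then makes two successive random selections, applies the Hayashi--Nagaoka inequality \cite{HN}, and modifies the construction for a jammer who also knows the message. Its converse uses the strong converse of \cite{Win}, the minimax theorem and a reduction of the key.

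The proof below needs none of these tools. Its direct part has two ingredients.
\begin{itemize}
\item \emph{A telescoping decoder.} From the code book we write down operators $\I=F_0\ge F_1\ge\dots\ge F_M=0$ and decode with the differences $F_{j-1}-F_j$. The error operator for message $j$ is then exactly $F_j+(\I-F_{j-1})$. Operator monotonicity bounds the first term and operator convexity bounds the second. Tuned to the worst averaged channel, this one decoder works for every state sequence.
\item \emph{Sampling with overlaps.} We arrange the code books so that each codeword serves many keys, while two codewords share few keys. H\"older's inequality then takes the place of independence in Ahlswede's argument. No list is decoded.
\end{itemize}

Several ideas are borrowed. The overlap pattern is the polynomial authentication code used in \cite{Lan,SG}, and our key size is the counterpart of the classical bound in \cite{SG}. The form of H\"older's inequality is Finner's \cite{Fin}, and the resulting estimate is a tail bound for read-$r$ families in the sense of \cite{GLSS}. Decoding for the worst member of a convex set of channels is a classical device \cite{CN}. The quantity $\tr[\rho\,\sigma^{\theta/2}\rho^{-\theta}\sigma^{\theta/2}]$ behind Lemma~\ref{lem:aux} is due to Ogawa and Hayashi \cite{OH}, who reached it by pinching. Other ways to avoid the Hayashi--Nagaoka inequality include sequential measurements \cite{GLM}, the analysis of the square-root measurement in \cite{Che}, and the quotient decoder \cite{BT,WHMC}. Our converse is a version of the usual argument with typical projections (cf.\ \cite{Win}). We are not aware of earlier uses of the decoder (\ref{eq:F}), or of this way of shortening the key without list decoding.

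Section~\ref{sec:PF} describes the model and Section~\ref{sec:MR} states the results. The direct part is proved in Section~\ref{sec:direct} and the strong converse in Section~\ref{sec:converse}.

\section{Problem Formulation}\label{sec:PF}

\subsection{Basic notations}

Logarithms are natural, so rates are in nats. We write $[M]=\{1,\dots,M\}$. The alphabets $\cX$ and $\cS$ are finite, $\cH$ is a Hilbert space of finite dimension $d$, and $\I$ is the identity operator. For a family of operators $\omega(x)$, $x\in\cX$, and a word $\bx\in\cX^n$ we put $\omega^{\otimes n}(\bx)=\bigotimes_{t=1}^n\omega(x_t)$. The von Neumann entropy is $S(\rho)=-\tr[\rho\ln\rho]$. The Holevo quantity of a family of states is
\[
\chi(P,\omega)=S\Big(\sum_xP(x)\omega(x)\Big)-\sum_xP(x)S(\omega(x))\le\ln|\cX| .
\]

The type of $\bx\in\cX^n$ is its empirical distribution, and $\cT^n_P$ is the set of words of type $P$. We use two textbook facts.
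\begin{itemize}
\item[(T)] There are at most $(n+1)^{|\cX|}$ types of length $n$. For such a type $P$ and $\bx\in\cT^n_P$ we have $1/|\cT^n_P|\le(n+1)^{|\cX|}P^n(\bx)$ \cite[Ch.~2]{CK}.
\item[(O)] Let $0<\theta\le1$. If $0<A\le B$, then $B^{-\theta}\le A^{-\theta}$. If $A$ is a random positive definite matrix with finitely many values, then $\E[A^{-\theta}]\ge(\E A)^{-\theta}$ \cite[Ch.~V]{Bha}.
\end{itemize}

\subsection{Code definitions}

\begin{definition}
An arbitrarily varying classical-quantum channel (AVCQC) is a family $\cW=\{\rho(x,s):x\in\cX,\ s\in\cS\}$ of states on $\cH$. The input $\bx\in\cX^n$ and the state sequence $\bs\in\cS^n$ produce the output $\rho^{\otimes n}(\bx,\bs)=\bigotimes_{t=1}^n\rho(x_t,s_t)$.
\end{definition}

\begin{definition}
A random correlated code $\Gamma$ of length $n$ with $M$ messages has a finite set $\cK$ of equally likely keys. For each $k\in\cK$ it has codewords $\bu(j,k)\in\cX^n$ and a measurement $\{\cD(j,k)\}_{j\in[M]}$ on $\cH^{\otimes n}$, that is, $\cD(j,k)\ge0$ and $\sum_j\cD(j,k)=\I$. Its rate is $\frac1n\ln M$ and its key size is $|\cK|$. As in \cite{BCC}, codewords need not be distinct.
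\end{definition}

\subsection{Capacity definitions and basic relations}

The jammer knows $\Gamma$ but is not told the key. A jamming strategy is a map $\psi:\cX^n\times[M]\to\cS^n$. Under $\psi$, message $j$ is decoded wrongly with probability
\[
e_j(\psi)=\frac1{|\cK|}\sum_{k\in\cK}\tr\Big[\rho^{\otimes n}\big(\bu(j,k),\psi(\bu(j,k),j)\big)\big(\I-\cD(j,k)\big)\Big].
\]

\textbf{\textit{Scenario 1.}} The jammer sees only the codeword, so $\psi$ does not depend on its second argument. With $\psi$ ranging over such maps, the average and maximal errors are
\[
p_a(\Gamma)=\max_\psi\frac1M\sum_je_j(\psi),\qquad p_m(\Gamma)=\max_\psi\max_je_j(\psi).
\]

\textbf{\textit{Scenario 2.}} The jammer also sees the message. The same formulas, with $\psi$ unrestricted, define $p_a^{**}(\Gamma)$ and $p_m^{**}(\Gamma)$.

\begin{definition}
Fix one of these four errors and $\epsilon\in(0,1)$. A number $R$ is $\epsilon$-achievable if, for each $\delta>0$ and all large $n$, some code of length $n$ has rate above $R-\delta$ and error below $\epsilon$. It is achievable if it is $\epsilon$-achievable for every $\epsilon\in(0,1)$. The suprema of the achievable rates for $p_a,p_m,p_a^{**},p_m^{**}$ are $C^*(\cW)$, $C_m^*(\cW)$, $C^{**}(\cW)$, $C_m^{**}(\cW)$. The suprema of the $\epsilon$-achievable rates are written $C^*(\cW,\epsilon)$, and so on.
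\end{definition}

No code has error below $0$, so the case $\epsilon=0$ listed in \cite{BCC} is to be read as the ordinary capacity. Directly from the definitions,
\begin{equation}\label{eq:order}
p_a\le p_m\le p_m^{**},\qquad p_a\le p_a^{**}\le p_m^{**}.
\end{equation}
It is therefore enough to prove the direct part for $p_m^{**}$ and the converse for $p_a$.

\section{Main Results}\label{sec:MR}

For a conditional distribution $Q:\cX\to\cS$ let $\rho_Q(x)=\sum_sQ(s|x)\rho(x,s)$. Put
\[
C(P)=\min_Q\chi(P,\rho_Q),\qquad C=\max_PC(P).
\]
The function $\chi(P,\rho_Q)$ is continuous on a compact set. Hence $C(P)$ is continuous and both extrema are attained.

\begin{theorem}[Direct coding theorem for both scenarios]\label{thm:direct}
For every AVCQC $\cW$ and every $\epsilon>0$ there are $\alpha>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $P$ be a type of length $n$, and let $e^{-n\alpha}\le\lambda\le1$. Then there is a random correlated code $\Gamma$ with all codewords in $\cT^n_P$ and
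\[
\frac1n\ln M>C(P)-\epsilon,\qquad p_m^{**}(\Gamma)<\lambda,\qquad|\cK|\le\frac{n^2}{\lambda^2}.
\]
\end{theorem}

\begin{remark}
By (\ref{eq:order}), this contains Theorems 1 and 3 of \cite{BCC}, which give key size $O(n^2)$ for fixed $\lambda$ in the two scenarios. It also contains Remark 2 there, which allows exponentially small $\lambda$ with key size $an^2/\lambda^3$ for a constant $a$ depending only on $\cW$.
\end{remark}

\begin{theorem}[Strong converse]\label{thm:converse}
For every $\delta>0$, every random correlated code of length $n$ with $M$ messages satisfies
\begin{equation}\label{eq:converse}
1-p_a(\Gamma)\le\frac{8d}{n\delta^2}+\frac{2(n+1)^{|\cX|}e^{n(C+2\delta)}}{M},
\end{equation}
whatever its key size. In particular, $C^*(\cW,\epsilon)\le C$ for every $\epsilon\in(0,1)$.
\end{theorem}

Choose types $P_n$ of length $n$ with $C(P_n)\to C$, and take $\lambda=1/n$ in Theorem~\ref{thm:direct}. The key size is then at most $n^4$. Together with Theorem~\ref{thm:converse} and (\ref{eq:order}), this gives the coding theorem of \cite{BCC}.

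\begin{corollary}
For every $\epsilon\in(0,1)$,
\begin{align*}
&C^*(\cW)=C_m^*(\cW)=C^{**}(\cW)=C_m^{**}(\cW)\\
&=C^*(\cW,\epsilon)=C_m^*(\cW,\epsilon)=C^{**}(\cW,\epsilon)=C_m^{**}(\cW,\epsilon)=\max_P\min_Q\chi(P,\rho_Q).
\end{align*}
These capacities are achieved with vanishing key rate $\frac1n\ln|\cK|$.
\end{corollary}

\section{Proof of Theorem \ref{thm:direct}}\label{sec:direct}

We first estimate one trace of a tensor product. We then define the decoder, construct the code and bound its error. The parameters are chosen last.

Fix a type $P$ of length $n$. Until the final paragraph of this section we assume that, for some $\eta\in(0,1)$,
\begin{equation}\label{eq:pos}
\rho(x,s)\ge\eta\I\qquad\text{for all }x,s .
\end{equation}

\subsection{An Auxiliary Result}

Let $Q^*$ attain the minimum in $C(P)$, and put
\[
\omega(x)=\rho_{Q^*}(x),\qquad\sigma=\sum_xP(x)\omega(x),\qquad G_\theta(x)=\sigma^{\theta/2}\omega(x)^{-\theta}\sigma^{\theta/2}.
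\]
The eigenvalues of $\omega(x)$ and $\sigma$ lie in $[\eta,1]$.

\begin{lemma}\label{lem:aux}
For every $\delta>0$ there is a $\theta\in(0,1]$, depending only on $\delta$ and $\eta$, such that for all $\bx\in\cT^n_P$ and $\bs\in\cS^n$,
\[
\tr\big[\rho^{\otimes n}(\bx,\bs)\,G_\theta^{\otimes n}(\bx)\big]\le e^{-n\theta(C(P)-\delta)}.
\]
\end{lemma}

\begin{IEEEproof}
Let $L(x)=\ln\omega(x)-\ln\sigma$, so that $C(P)=\sum_xP(x)\tr[\omega(x)L(x)]$. Let $Q$ be the empirical conditional distribution of $\bs$ given $\bx$, chosen arbitrarily where $P(x)=0$. The derivative of $S$ at a state $A>0$ in a traceless direction $\Delta$ is $-\tr[\Delta\ln A]$. Since $Q^*$ is a minimizer,
\[
0\le\frac{\mathrm d}{\mathrm du}\chi\big(P,(1-u)\omega+u\rho_Q\big)\Big|_{u=0}=\sum_xP(x)\tr\big[(\rho_Q(x)-\omega(x))L(x)\big].
\]
By the choice of $Q$, this says that
\begin{equation}\label{eq:first}
\sum_{t=1}^n\tr[\rho(x_t,s_t)L(x_t)]\ge nC(P).
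\end{equation}

At $\theta=0$ the operator $G_\theta(x)$ equals $\I$ and has derivative $-L(x)$. For $0\le\theta\le1$ its second derivative has norm at most $2c$, where $c=2(\ln\eta)^2/\eta$. Taylor's formula gives
\[
0\le\tr[\rho(x,s)G_\theta(x)]\le1-\theta\tr[\rho(x,s)L(x)]+c\theta^2\le\exp\big(-\theta\tr[\rho(x,s)L(x)]+c\theta^2\big).
\]
Take $\theta=\min\{1,\delta/c\}$, multiply over the $n$ letters, and use (\ref{eq:first}).
\end{IEEEproof}

\subsection{The Decoding Measurement}

Fix $\delta>0$, the corresponding $\theta$, and a threshold $\tau>0$. Write $\Sigma=\sigma^{\otimes n}$. Given a code book $\bu(1),\dots,\bu(M)\in\cT^n_P$, define
\begin{equation}\label{eq:F}
F_j=\Sigma^{\theta/2}\Big(\Sigma+\frac1\tau\sum_{i=1}^j\omega^{\otimes n}(\bu(i))\Big)^{-\theta}\Sigma^{\theta/2}\quad(0\le j<M),\qquad F_M=0 .
\end{equation}
By (O) we have $\I=F_0\ge F_1\ge\dots\ge F_M=0$. Hence
\begin{equation}\label{eq:D}
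\cD(j)=F_{j-1}-F_j,\qquad j\in[M],
\end{equation}
is a measurement. When all the operators commute, it is a smoothed form of the rule ``add up the likelihood ratios of the codewords in order, and stop when the sum passes $\tau$''.

\begin{lemma}\label{lem:dec}
Fix $j\in[M]$, $\bx\in\cT^n_P$ and $\bs\in\cS^n$. Let $\bu(j)=\bx$, and let the other codewords be independent and uniform on $\cT^n_P$. Then
\begin{equation}\label{eq:beta}
\E\tr\big[\rho^{\otimes n}(\bx,\bs)(\I-\cD(j))\big]\le\beta:=\tau^\theta e^{-n\theta(C(P)-\delta)}+v,\qquad\text{where }v=(n+1)^{|\cX|}\frac{M-1}\tau .
\end{equation}
\end{lemma}

\begin{IEEEproof}
We have $\I-\cD(j)=F_j+(\I-F_{j-1})$. For $j<M$, keep only the term $i=j$ inside the bracket in (\ref{eq:F}). By (O),
\[
F_j\le\tau^\theta\,\Sigma^{\theta/2}\,\omega^{\otimes n}(\bx)^{-\theta}\,\Sigma^{\theta/2}=\tau^\theta G_\theta^{\otimes n}(\bx),
\]
and this bound is trivial for $j=M$. Lemma~\ref{lem:aux} now gives the first term of $\beta$.

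For $i<j$, fact (T) gives $\E\,\omega^{\otimes n}(\bu(i))\le(n+1)^{|\cX|}\Sigma$. So the bracket in $F_{j-1}$ has expectation at most $(1+v)\Sigma$. Both parts of (O) then yield
\[
\E F_{j-1}\ge\Sigma^{\theta/2}\big((1+v)\Sigma\big)^{-\theta}\Sigma^{\theta/2}=(1+v)^{-\theta}\,\I\ge(1-v)\I ,
\]
which gives the second term.
\end{IEEEproof}

\subsection{Construction of the Code}

Let $q$ be a power of $2$ and let $r$ be a positive integer with $q^r\ge M$. Label the messages $j\in[M]$ by distinct vectors $(j_1,\dots,j_r)$ over the field $\mathbb F_q$. The key set is $\cK=\mathbb F_q^2$. Under the key $k=(a,b)$, message $j$ receives the tag
\[
h_k(j)=b+j_1a+j_2a^2+\dots+j_ra^r\in\mathbb F_q .
\]
The sets $\cK(j,l)=\{k:h_k(j)=l\}$ have two properties.
\begin{itemize}
\item[(a)] For each $j$, the sets $\cK(j,l)$, $l\in\mathbb F_q$, partition $\cK$ into classes of size $q$. Indeed, $j$, $l$ and $a$ determine $b$.
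\item[(b)] If $j'\ne j$, then $|\cK(j,l)\cap\cK(j',l')|\le r$ for all $l,l'$. Indeed, for a common key, $a$ solves $\sum_i(j_i'-j_i)a^i=l'-l$, an equation of degree between $1$ and $r$.
\end{itemize}

Draw a ground set of words $\bX(j,l)$, $j\in[M]$, $l\in\mathbb F_q$, independently and uniformly from $\cT^n_P$. The code book for key $k$ is
\[
\bu(j,k)=\bX(j,h_k(j)),\qquad j\in[M].
\]
Its decoder $\{\cD(j,k)\}_j$ is the measurement (\ref{eq:D}) built from this code book.

\subsection{Error Analysis}

We use the following case of Finner's inequality \cite{Fin}. Its short proof is recalled in the Appendix.

\begin{lemma}\label{lem:finner}
Let $f_1,\dots,f_q$ be nonnegative functions of independent, finitely valued random variables $Y_1,\dots,Y_N$. If each $Y_i$ is an argument of at most $r$ of the functions, then $\E\prod_kf_k^{1/r}\le\prod_k(\E f_k)^{1/r}$.
\end{lemma}

Suppose that $\lambda\ge\beta$. Fix $j$, $l$ and $\bs$, and condition on the value of $\bX(j,l)$. For the $q$ keys $k\in\cK(j,l)$ put
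\[
Z_k=\tr\big[\rho^{\otimes n}(\bX(j,l),\bs)(\I-\cD(j,k))\big]\in[0,1].
\]
In code book $k$ the $j$th word is $\bX(j,l)$, and the other words are independent and uniform. So $\E Z_k\le\beta$ by Lemma~\ref{lem:dec}. Let $z=\lambda/\beta\ge1$. Since $z^u\le1+zu$ for $0\le u\le1$,
\[
\E z^{Z_k}\le1+\lambda\le e^\lambda .
\]

The variable $Z_k$ is a function of those words $\bX(j',l')$ with $j'\ne j$ and $k\in\cK(j',l')$. By (b), each such word is an argument of at most $r$ of the $Z_k$. Markov's inequality and Lemma~\ref{lem:finner} give
\[
\Pr\Big\{\sum_{k\in\cK(j,l)}Z_k\ge\lambda q\Big\}\le z^{-\lambda q/r}\,\E\prod_{k\in\cK(j,l)}z^{Z_k/r}\le z^{-\lambda q/r}e^{\lambda q/r}=\Big(\frac{e\beta}\lambda\Big)^{\lambda q/r}.
\]
This holds for every value of $\bX(j,l)$, and hence without the conditioning. Suppose now that
\begin{equation}\label{eq:union}
Mq\,|\cS|^n\Big(\frac{e\beta}\lambda\Big)^{\lambda q/r}<1 .
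\end{equation}
By the union bound, some realization $\{\bx(j,l)\}$ of the ground set satisfies
\begin{equation}\label{eq:good}
\frac1q\sum_{k\in\cK(j,l)}\tr\big[\rho^{\otimes n}(\bx(j,l),\bs)(\I-\cD(j,k))\big]<\lambda\qquad\text{for all }j,l,\bs .
\end{equation}

Let $\Gamma$ be the resulting code, and fix a message $j$ and a strategy $\psi$. All keys in the class $\cK(j,l)$ produce the same codeword $\bx(j,l)$. The jammer therefore answers all of them with the same sequence $\bs=\psi(\bx(j,l),j)$. By (a), $e_j(\psi)$ is an average over $l$ of terms of the form (\ref{eq:good}). Thus $p_m^{**}(\Gamma)<\lambda$.

\subsection{Choice of the Parameters}

Put $\delta=\epsilon/5$ and $\alpha=\theta\delta/4$, and choose
\[
\tau=e^{n(C(P)-2\delta)},\qquad M=\big\lceil e^{n(C(P)-3\delta)}\big\rceil\le|\cX|^n .
\]
The rate is at least $C(P)-3\delta$. For large $n$, (\ref{eq:beta}) gives
\[
\beta\le e^{-n\theta\delta}+(n+1)^{|\cX|}e^{-n\delta}\le e^{-3n\alpha}.
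\]
As $\lambda\ge e^{-n\alpha}$, for large $n$ we have $e\beta/\lambda\le e^{-n\alpha}$, and in particular $\lambda\ge\beta$.

Let $q$ be the power of $2$ with $n/(2\lambda)<q\le n/\lambda$, and let
\[
r=1+\Big\lfloor\frac{n\ln|\cX|}{\ln(n/2)}\Big\rfloor .
\]
Then $|\cK|=q^2\le n^2/\lambda^2$ and $q^r\ge(n/2)^r\ge|\cX|^n\ge M$. Moreover $q\le ne^{n\alpha}$ and $\lambda q/r>n/(2r)$. So the left side of (\ref{eq:union}) is at most
\[
n\Big(|\cX||\cS|\,e^{\alpha-\alpha n/(2r)}\Big)^n ,
\]
which tends to $0$ because $n/r\to\infty$. Neither $\alpha$ nor the required size of $n$ depends on $P$ or $\lambda$. This proves the theorem under (\ref{eq:pos}).

For a general AVCQC, let the receiver first apply the channel $\rho\mapsto(1-p)\rho+p\,\I/d$ to each output letter, where $0<p<1$. The new AVCQC satisfies (\ref{eq:pos}) with $\eta=p/d$. Any code for it is a code for $\cW$ with the same errors, since the added noise can be made part of the measurement. Its Holevo quantity is uniformly continuous in $(p,P,Q)$. We can therefore fix $p$ so small that $C(P)$ drops by at most $\delta$ for every $P$. The rate obtained is at least $C(P)-4\delta>C(P)-\epsilon$, and Theorem~\ref{thm:direct} is proved.

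\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

Assumption (\ref{eq:pos}) is not used here. For each type $P$ of length $n$, fix a minimizer $Q_P$ in $C(P)$. Put $\omega_P=\rho_{Q_P}$ and $\sigma_P=\sum_xP(x)\omega_P(x)$. On seeing a codeword $\bx$ of type $P$, the jammer draws the states $s_t$ independently from $Q_P(\cdot|x_t)$. The output is then $\Omega(\bx)=\omega_P^{\otimes n}(\bx)$. This attack is a mixture of strategies from scenario 1, so
\begin{equation}\label{eq:attack}
1-p_a(\Gamma)\le\frac1{|\cK|M}\sum_{k,j}\tr\big[\Omega(\bu(j,k))\,\cD(j,k)\big].
\end{equation}

Fix $\bx\in\cT^n_P$ and write $\Omega=\Omega(\bx)$ and $\Sigma=\sigma_P^{\otimes n}$. Note that $\sum_t\omega_P(x_t)=n\sigma_P$. In particular, the support of $\Omega$ lies in that of $\Sigma$, and we take logarithms on supports. Measured in the state $\Omega$, each of the observables $\ln\Omega$ and $\ln\Sigma$ is a sum of $n$ independent random variables. Their means are
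\[
A=-\sum_tS(\omega_P(x_t)),\qquad B=-nS(\sigma_P),
\]
so $A-B=nC(P)\le nC$. Their variances are at most $\sum_t\tr[\omega_P(x_t)\ln^2\omega_P(x_t)]$ and $n\tr[\sigma_P\ln^2\sigma_P]$, respectively. Both bounds are at most $nd$, because $u\ln^2u\le1$ on $[0,1]$.

Let $\Pi$ be the spectral projection of $\Omega$ for the eigenvalues at most $e^{A+n\delta}$. Let $\Pi'$ be the spectral projection of $\Sigma$ for the eigenvalues at least $e^{B-n\delta}$. By Chebyshev's inequality, $\tr[\Omega(\I-\Pi)]$ and $\tr[\Omega(\I-\Pi')]$ are at most $d/(n\delta^2)$. Also,
\[
\Pi'\Pi\,\Omega\,\Pi\Pi'\le e^{A+n\delta}\,\Pi'\le e^{n(C+2\delta)}\,\Sigma .
\]
Let $0\le\cD\le\I$. Insert $\I=\Pi'\Pi+\Pi'(\I-\Pi)+(\I-\Pi')$ between the two factors of $\cD^{1/2}\Omega^{1/2}$. The triangle inequality for the Hilbert--Schmidt norm gives
\[
\sqrt{\tr[\Omega\cD]}\le\sqrt{e^{n(C+2\delta)}\tr[\Sigma\cD]}+2\sqrt{d/(n\delta^2)} .
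\]
Let $\Theta=\sum_P\sigma_P^{\otimes n}$, where the sum runs over all types of length $n$. Then $\Sigma\le\Theta$, and squaring shows that for every $\bx\in\cX^n$,
\[
\tr[\Omega(\bx)\cD]\le2e^{n(C+2\delta)}\tr[\Theta\cD]+\frac{8d}{n\delta^2}.
\]
Substitute this into (\ref{eq:attack}). For each key, $\sum_j\tr[\Theta\cD(j,k)]=\tr\Theta\le(n+1)^{|\cX|}$ by (T). This proves (\ref{eq:converse}).

If the rate is at least $C+3\delta$, the right side of (\ref{eq:converse}) tends to $0$. Since $\delta>0$ is arbitrary, $C^*(\cW,\epsilon)\le C$ for every $\epsilon\in(0,1)$.

\appendices
\section{Proof of Lemma \ref{lem:finner}}

We use induction on $N$, the case $N=0$ being trivial. Let $\E_N$ denote the expectation over $Y_N$ alone. At most $r$ of the $f_k$ depend on $Y_N$. Apply H\"older's inequality with $r$ equal exponents to these factors, adding factors equal to $1$ if there are fewer than $r$. This gives
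\[
\E_N\prod_kf_k^{1/r}\le\prod_k(\E_Nf_k)^{1/r}.
\]
The functions $\E_Nf_k$ of $Y_1,\dots,Y_{N-1}$ again satisfy the hypothesis, so the induction applies to the right side.

\begin{thebibliography}{99}

\bibitem{BBT} D. Blackwell, L. Breiman, and A. J. Thomasian, ``The capacities of certain channel classes under random coding,'' \emph{Ann. Math. Statist.}, vol. 31, 1960.

\bibitem{Ahl} R. Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol. 44, 1978.

\bibitem{Hol} A. S. Holevo, ``The capacity of the quantum channel with general signal states,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.

\bibitem{SW} B. Schumacher and M. D. Westmoreland, ``Sending classical information via noisy quantum channels,'' \emph{Phys. Rev. A}, vol. 56, 1997.

\bibitem{Win} A. Winter, ``Coding theorem and strong converse for quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.

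\bibitem{ON} T. Ogawa and H. Nagaoka, ``Strong converse to the quantum channel coding theorem,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.

\bibitem{AB} R. Ahlswede and V. Blinovsky, ``Classical capacity of classical-quantum arbitrarily varying channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.

\bibitem{BBJN} I. Bjelakovi\'c, H. Boche, G. Jan{\ss}en, and J. N\"otzel, ``Arbitrarily varying and compound classical-quantum channels and a note on quantum zero-error capacities,'' arXiv:1209.6325.

\bibitem{CYB} M. X. Cao, Y. Yao, and M. Berta, ``Channel coding against quantum jammers via minimax,'' arXiv:2505.11362.

\bibitem{Lan} M. Langberg, ``Private codes or succinct random codes that are (almost) perfect,'' in \emph{Proc. 45th IEEE Symp. Foundations of Computer Science}, 2004.

\bibitem{SG} A. D. Sarwate and M. Gastpar, ``Rateless codes for AVC models,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010; arXiv:0711.3926.

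\bibitem{BCC} H. Boche, M. Cai, and N. Cai, ``Message transmission over classical quantum channels with a jammer with side information: Message transmission capacity and resources,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019. Statement numbers refer to arXiv:1801.10550.

\bibitem{BB} I. Bjelakovi\'c and H. Boche, ``Classical capacities of compound and averaged quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.

\bibitem{Hay} M. Hayashi, ``Universal coding for classical-quantum channel,'' \emph{Commun. Math. Phys.}, vol. 289, 2009.

\bibitem{HN} M. Hayashi and H. Nagaoka, ``General formulas for capacity of classical-quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.

\bibitem{Fin} H. Finner, ``A generalization of H\"older's inequality and some probability inequalities,'' \emph{Ann. Probab.}, vol. 20, 1992.

\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks, and S. Srinivasan, ``A tail bound for read-$k$ families of functions,'' \emph{Random Structures Algorithms}, vol. 47, 2015.

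\bibitem{CN} I. Csisz\'ar and P. Narayan, ``Channel capacity for a given decoding metric,'' \emph{IEEE Trans. Inf. Theory}, vol. 41, 1995.

\bibitem{OH} T. Ogawa and M. Hayashi, ``On error exponents in quantum hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, 2004; arXiv:quant-ph/0206151.

\bibitem{GLM} V. Giovannetti, S. Lloyd, and L. Maccone, ``Achieving the Holevo bound via sequential measurements,'' \emph{Phys. Rev. A}, vol. 85, 2012.

\bibitem{Che} H.-C. Cheng, ``Simple and tighter derivation of achievability for classical communication over quantum channels,'' \emph{PRX Quantum}, vol. 4, 2023.

\bibitem{BT} S. Beigi and M. Tomamichel, ``Lower bounds on error exponents via a new quantum decoder,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.

\bibitem{WHMC} K. Watanabe, M. Hayashi, T. Matsuura, and H.-C. Cheng, ``Universality sacrifices reliability in classical-quantum channel coding,'' arXiv:2610.01941.

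\bibitem{CK} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press, 2011.

\bibitem{Bha} R. Bhatia, \emph{Matrix Analysis}. Springer, 1997.

\end{thebibliography}

\end{document}
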